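\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\df}{def}

\title[Hyperfiniteness over a Ramsey cube of measures]{Every measure-hyperfinite CBER is hyperfinite over a Ramsey cube of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a countable Borel equivalence relation which is hyperfinite almost everywhere for every measure, and let $(\mu_A)$ be a Borel family of probability measures indexed by the infinite subsets of $\N$. We find an infinite $B\subseteq\N$ and a single Borel set, conull for $\mu_A$ for all infinite $A\subseteq B$, on which $E$ is hyperfinite. Hence the notions of largeness obtained by following Ramsey genericity with randomness cannot refute the hyperfiniteness of increasing unions, of amenable group actions, or of commuting countable-to-one functions. We also answer a question of Panagiotopoulos and Wang, by giving an equivalence relation which is complete analytic on every Carlson-Simpson cube.
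\end{abstract}

\maketitle

\section{Introduction}

Equivalence relations $E$ and $F$ on Polish spaces $X$ and $Y$ are compared by {\bf Borel reducibility}: $E\leq_B F$ means that some Borel map from $X$ to $Y$ induces an injection of $X/E$ into $Y/F$. To prove that no such map exists, one usually finds a notion of largeness for which $E$ stays complicated on all large sets. This paper is about the notions of largeness which can play that role for countable Borel equivalence relations (CBERs), the Borel equivalence relations whose classes are countable.

\subsection{Hyperfiniteness and measure}
A CBER is {\bf hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. Equivalently, it is Borel reducible to eventual equality $E_0$ on $2^{\N}$; see \cite{DJK}. Baire category cannot detect the failure of this property, as every CBER is hyperfinite on a comeager set \cite{SWW,HK}. The standard proofs of non-hyperfiniteness use a measure instead, and so they say nothing about the {\bf measure-hyperfinite} CBERs. These are the CBERs which, for every Borel probability measure $\mu$, are hyperfinite on some $\mu$-conull Borel set.

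Whether every measure-hyperfinite CBER is hyperfinite is a central question of the subject; see \cite{CBER}. It contains three other well-known questions, since the following relations are all measure-hyperfinite by the theorems of Dye, Krieger, Ornstein--Weiss and Connes--Feldman--Weiss (see \cite{CFW,JKL,KM}):
\begin{enumerate}
\item increasing unions of sequences of hyperfinite CBERs;
\item orbit equivalence relations of Borel actions of countable amenable groups;
\item relations generated by finitely many commuting countable-to-one Borel functions.
\end{enumerate}
Recent progress on (2) and (3) can be found in \cite{GMRS,SWY}. A counterexample in any of these classes would have to be detected by something other than a measure.

\subsection{Mixing Ramsey theory with measure}
We use the language of \cite{KSZ,PW}. Let $\I$ be a $\sigma$-ideal on $X$, and call the Borel sets outside $\I$ {\bf positive}. Then $\I$ {\bf canonizes $E$ to $F$} if every positive set has a positive subset $Z$ with $E\res Z\leq_B F$. Mathias and Soare showed that the ideal of Ramsey null subsets of $[\N]^{\N}$ canonizes every CBER to $E_0$; see \cite{Mathias,Soare} and \cite[Theorem 8.17]{KSZ}. Looking for alternatives to measure, Panagiotopoulos and Wang \cite{PW} turned to the Carlson-Simpson space $\mathcal{E}_\infty$, and found that its ideal canonizes every CBER to equality. Answering one of their questions, Bursics and Vidny\'anszky \cite{BV} then proved that every CBER on a topological Ramsey space is hyperfinite on a cube.

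Nevertheless, Ramsey theory does produce obstructions very close to non-hyperfiniteness. Bursics, Imolay-Kocsis, Lyons and Vidny\'anszky \cite{BILV} recently used the Galvin--Prikry theorem to find two commuting Borel functions which generate a non-hypersmooth relation, and they offer this as evidence for a counterexample in class (3). One of their functions is uncountable-to-one. By the results above, such an argument cannot work for a CBER as long as it attaches a \emph{point} to each $A\in[\N]^{\N}$. The natural next attempt is to attach a \emph{measure} to each $A$. For instance, one could let $A$ control the sizes of a sequence of expanders, and then choose their vertices at random. For Borel chromatic numbers, Ramsey theory and expanders have been combined with success \cite{GV}.

So let $\vec\mu=(\mu_A\colon A\in[\N]^{\N})$ be a {\bf Borel family of measures} on $X$. By this we mean that each $\mu_A$ is a Borel probability measure, and that $A\mapsto\mu_A(Z)$ is Borel for every Borel $Z\subseteq X$. No invariance is assumed. We associate to $\vec\mu$ the $\sigma$-ideal
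\[
\I(\vec\mu):=\{Z\subseteq X\text{ Borel}\colon \mu_A(Z)=0\text{ for a Ramsey conull set of }A\}.
\]
Constant families give the null ideals of measures, and the family of Dirac measures on $[\N]^{\N}$ gives the Ramsey null ideal. In the language of forcing, $\I(\vec\mu)$ describes a point which is random over a Mathias extension.

\subsection{Main results}
We begin by noting that Ramsey cubes give no upper bound at all once the classes are allowed to be uncountable. Problem 3 of \cite{PW} asks whether the ideal of $\mathcal{E}_\infty$ canonizes every analytic equivalence relation to a hypersmooth one. A coding due to Rosendal \cite{Rosendal} quickly gives a negative answer.

\begin{proposition}\label{P:CS}
There is an analytic equivalence relation on $\mathcal{E}_\infty$ whose restriction to every cube is a complete analytic equivalence relation. There is also a Borel equivalence relation on $\mathcal{E}_\infty$ which is hypersmooth on no cube.
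\end{proposition}

Our main theorem concerns CBERs. It says that the witnesses to hyperfiniteness for a whole cube of measures can be merged into one.

\begin{theorem}\label{T:Main}
Let $E$ be a measure-hyperfinite CBER on $X$ and let $\vec\mu$ be a Borel family of measures on $X$. Then, for a Ramsey conull set of $B\in[\N]^{\N}$, there is a Borel set $Y\subseteq X$ such that $E\res Y$ is hyperfinite and
\[
\mu_A(Y)=1\quad\text{for every infinite }A\subseteq B.
\]
\end{theorem}

Taken together, then, the ideals $\I(\vec\mu)$ detect the non-hyperfiniteness of exactly the same CBERs as measures do.

\begin{corollary}\label{C:Main}
A CBER $E$ on $X$ is measure-hyperfinite if and only if $\I(\vec\mu)$ canonizes $E$ to $E_0$ for every Borel family of measures $\vec\mu$ on $X$. In particular, all these ideals canonize the relations in classes \emph{(1)}, \emph{(2)} and \emph{(3)} to $E_0$.
\end{corollary}

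We do not settle whether measure-hyperfiniteness implies hyperfiniteness. As one sees from Dirac measures, that question asks whether $B=\N$ always works in Theorem \ref{T:Main}.

The theorem is not obtained by treating the measures one at a time and then using Ramsey theory to separate them. The following example shows that one has to use measures from outside the family.

\begin{proposition}\label{P:Example}
There are a CBER $E$ and a Borel family of measures $\vec\mu$ such that $E$ is equality on a $\mu_A$-conull set for every $A$, while $E$ is hyperfinite on no $\I(\vec\mu)$-positive set.
\end{proposition}

The difficulty is that a $\mu_A$-random point may reveal some elements of $A$ and hide the others, so that the measures overlap in complicated ways. The separation arguments of \cite{BV}, which rest on finite colorings, no longer apply. We pass instead to finitely additive limits of the family along a selective ultrafilter. Each such limit splits into a ``visible'' part, where different choices for the next element of $A$ live on disjoint sets, and a ``hidden'' part, which is dominated by finitely many of these choices (Lemma \ref{L:Split}). Visible parts can be treated independently of one another. Hidden parts, when split again and again, accumulate to a countably additive measure, and it is there that we use the hypothesis on $E$.

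\subsection{Some open problems}
Our proof depends on the selectivity of an ultrafilter on $\N$, and we do not know how to carry it out in other Ramsey spaces.

\begin{problem}
Does Theorem \ref{T:Main} hold for families of measures indexed by $\mathcal{E}_\infty$, or by an arbitrary topological Ramsey space?
\end{problem}

\begin{problem}
Suppose that the positive sets of a $\sigma$-ideal $\I$ form a proper forcing. Does $\I$ canonize every measure-hyperfinite CBER to $E_0$?
\end{problem}

\section{Background}\label{S:Background}

\subsection{Cubes and selective ultrafilters}
For an infinite $M\subseteq\N$, let $[M]^{<\N}$ and $[M]^{\N}$ be the sets of its finite and its infinite subsets. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$. A {\bf cube} is a set of the form $[s,M]:=\{s\cup A\colon A\in[M]^{\N}\}$, where $s$ is finite and lies below $\min M$. A set $\mathcal{D}\subseteq[\N]^{\N}$ is {\bf Ramsey conull} if for every cube $[s,M]$ there is $M'\in[M]^{\N}$ with $[s,M']\subseteq\mathcal{D}$. By the Galvin--Prikry theorem, a Borel set $Z$ is $\I(\vec\mu)$-positive exactly when $\mu_A(Z)>0$ for all $A$ in some cube. We also use the standard consequence that every Borel map $[M]^{\N}\to\N^{\N}$ is continuous on $[M']^{\N}$ for some $M'\in[M]^{\N}$; see \cite{Todorcevic}.

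A nonprincipal ultrafilter $\U$ on $\N$ is {\bf selective} if for every sequence $(C_m)$ in $\U$ there is $C\in\U$ such that $n\in C_m$ for all $m<n$ in $C$.

\begin{theorem}[Mathias \cite{Mathias}]\label{T:Mathias}
If $\U$ is selective and $\mathcal{X}\subseteq[\N]^{\N}$ is Borel, then there is $C\in\U$ such that $[C]^{\N}$ is contained in $\mathcal{X}$ or disjoint from it.
\end{theorem}

Consequently every bounded Borel function $h\colon[\N]^{\N}\to\mathbb{R}$ has a limit $\lim_{A\to\U}h(A)$. This is the unique real $a$ such that for every $\eta>0$ there is $C\in\U$ with $|h(A)-a|<\eta$ for all $A\in[C]^{\N}$.

\subsection{Thin sets}\label{S:Thin}
Let $E$ be a CBER on $X$. By the Feldman--Moore theorem, it is induced by a Borel action of a countable group $\Gamma$. After a change of topology which keeps the Borel sets, we may assume that $X$ is a closed subset of $\N^{\N}$, that the action is continuous, and that each $\gamma\in\Gamma$ has a clopen set of fixed points; see \cite[7.8 and Section 13.A]{Kechris}. Fix finite symmetric sets $\{1\}=\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ with union $\Gamma$, such that $\Gamma_i\Gamma_j\subseteq\Gamma_{i+j}$ for all $i,j$.

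The {\bf $r$-components} of a set $Y\subseteq X$ are the connected components of the graph on $Y$ which joins $y$ and $y'$ when $y'\in\Gamma_r y$. We say that $Y$ is {\bf $r$-thin} if it is Borel and its $r$-components are finite. Two sets $Y,Z$ are {\bf $r$-apart} if $\Gamma_rY\cap Z=\emptyset$. Borel subsets of $r$-thin sets are $r$-thin, and so are countable unions of $r$-thin sets which are pairwise $r$-apart. Moreover,
\begin{equation}\label{Eq:Thicken}
\text{if $Y$ is $R$-thin and $2j+r\leq R$, then $\Gamma_jY$ is $r$-thin.}
\end{equation}
Indeed, as $P$ ranges over the $R$-components of $Y$, the sets $\Gamma_jP$ are finite and pairwise $r$-apart. The next two lemmas are standard.

\begin{lemma}\label{L:Liminf}
If $Y_k$ is $2k$-thin for every $k\geq1$, then $E$ is hyperfinite on $Y:=\bigcup_j\bigcap_{k\geq j}Y_k$.
\end{lemma}
\begin{proof}
As $P$ ranges over the $2k$-components of $Y_k$, the sets $\Gamma_kP$ are finite and pairwise disjoint. Together with the remaining singletons, they are the classes of a Borel equivalence relation $F_k\subseteq E$. If $x\in Y$ and $\gamma\in\Gamma$, then $x\,F_k\,\gamma x$ for all large $k$. So $E\res Y$ is the increasing union of the relations $\bigcap_{k\geq j}F_k\res Y$.
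\end{proof}

\begin{lemma}\label{L:Clopen}
Suppose that $E$ is measure-hyperfinite. For every finite Borel measure $m$ on $X$, every $r\in\N$ and every $\eta>0$, there is a clopen $r$-thin set $W$ with $m(X\setminus W)<\eta$.
\end{lemma}
\begin{proof}
We may assume that $m\neq0$. Hyperfiniteness passes from a Borel set to its saturation \cite[Proposition 1.3]{JKL}. So on some invariant conull Borel set $X_0$, the relation $E$ is an increasing union of Borel equivalence relations $F_k$ with finite classes. For suitably large $k$ and $p$, the complement of
\[
\{x\in X_0\colon \Gamma_rx\subseteq[x]_{F_k}\text{ and }|[x]_{F_k}|\leq p\}
\]
has measure less than $\eta$. Take a compact subset $K$ of the displayed set with $m(X\setminus K)<\eta$. Every $r$-component of $K$ has at most $p$ points.

Let $W_i$ be the clopen set of all $x\in X$ which agree with some point of $K$ on the first $i$ coordinates. It suffices to show that some $W_i$ is $r$-thin. If not, then for every $i$ there are a point $x_i$ and group elements $\gamma_0=1,\gamma_1,\ldots,\gamma_p$ such that $\gamma_0x_i,\ldots,\gamma_px_i$ are distinct points of $W_i$, and each $\gamma_l$ with $l>0$ lies in $\Gamma_r\gamma_{l'}$ for some $l'<l$. There are only finitely many such tuples of group elements. Passing to a subsequence, we may assume that the tuple is fixed and that $x_i$ converges to some $x\in K$. Then $\gamma_0x,\ldots,\gamma_px$ lie in one $r$-component of $K$. They are distinct, because sets of fixed points are open. This is a contradiction.
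\end{proof}

\subsection{Charges}
A {\bf charge} is a finitely additive function from the Borel subsets of $X$ to $[0,\infty)$. For charges $\lambda,\nu$ and a Borel set $W$, put
\[
(\lambda\res W)(Z):=\lambda(Z\cap W)\qquad\text{and}\qquad\|\lambda-\nu\|:=\sup_Z|\lambda(Z)-\nu(Z)|.
\]
We write $\lambda\preceq\nu$ if $\lambda\leq c\nu$ for some constant $c$. A sequence $(\lambda_n)$ of charges is {\bf bounded} if $\sup_n\lambda_n(X)<\infty$. In this case the setwise limit $\lim_{n\to\U}\lambda_n$ along an ultrafilter is a charge. The {\bf $r$-defect} of $\lambda$ is
\[
\df_r(\lambda):=\inf\{\lambda(X\setminus Y)\colon Y\text{ is $r$-thin}\}.
\]
Note that $|\df_r(\lambda)-\df_r(\nu)|\leq\|\lambda-\nu\|$, and that $\df_r(c\lambda)=c\df_r(\lambda)$ for $c\geq 0$. We will need a special case of Bochner's Radon--Nikodym theorem for charges; see \cite{Rao}.

\begin{lemma}\label{L:RN}
If $\lambda\preceq\nu$ and $\eta>0$, then $\|\lambda-f\nu\|<\eta$ for some Borel function $f\geq0$ with finitely many values.
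\end{lemma}
\begin{proof}
For a finite Borel partition $\mathcal{P}$ of $X$, let $f_{\mathcal P}$ take the value $\lambda(P)/\nu(P)$ on each $P\in\mathcal{P}$, where $0/0:=0$. These functions are uniformly bounded. If $\mathcal{Q}$ refines $\mathcal{P}$, then $\int(f_{\mathcal Q}-f_{\mathcal P})^2d\nu=\int f_{\mathcal Q}^2d\nu-\int f_{\mathcal P}^2d\nu$. Choose $\mathcal{P}$ with $\int f_{\mathcal P}^2d\nu$ within $\delta$ of its supremum. Given $Z$, let $\mathcal{Q}$ be generated by $\mathcal{P}$ and $Z$. Then
\[
|\lambda(Z)-(f_{\mathcal P}\nu)(Z)|=\Big|\int_Z(f_{\mathcal Q}-f_{\mathcal P})\,d\nu\Big|\leq\sqrt{\delta\,\nu(X)},
\]
and the right side is less than $\eta$ if $\delta$ is small.
\end{proof}

\section{Analytic equivalence relations survive on Carlson-Simpson cubes}

The points of $\mathcal{E}_\infty$ are the partitions of $\N$ into infinitely many classes, and $A\leq B$ means that $A$ is coarser than $B$. We number the classes of $A$ in the order of their least elements $m_0(A)<m_1(A)<\cdots$. Every nonempty cube of $\mathcal{E}_\infty$, and hence every positive Borel set, contains a cube of the form
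\[
[k,B]:=\{A\in\mathcal{E}_\infty\colon A\leq B\text{ and }m_i(A)=m_i(B)\text{ for all }i\leq k\};
\]
see \cite{CS,PW}.

\begin{lemma}\label{L:CS}
For every analytic equivalence relation $F$ on $2^{\N}$, there is an analytic equivalence relation $F^*$ on $\mathcal{E}_\infty$ with $F\leq_B F^*\res[k,B]$ for all $k$ and $B$. If $F$ is $\sigma$-compact, then $F^*$ is Borel.
\end{lemma}
\begin{proof}
We first code $F$ by an ideal, following \cite{Rosendal}. Let $(V_i)$ list the clopen subsets of $2^{\N}$, each infinitely often, and put $I_x:=\{i\colon x\in V_i\}$. Let $\mathcal{J}$ be the ideal on $\N$ generated by the finite sets and the sets $I_x\triangle I_y$ with $x\,F\,y$. It is analytic, and it is $\sigma$-compact if $F$ is.

We claim that $I_x\triangle I_y\in\mathcal{J}$ only if $x\,F\,y$. Suppose that $x,y$ are inequivalent, and consider finitely many pairs with $x_j\,F\,y_j$. Among the points $x,y,x_j,y_j$, some clopen set $V$ contains exactly those which are equivalent to $x$. The infinitely many $i$ with $V_i=V$ belong to $I_x\triangle I_y$ and to no $I_{x_j}\triangle I_{y_j}$. This proves the claim.

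Now let $A\,F^*\,A'$ if $\{i\colon m_i(A)\neq m_i(A')\}\in\mathcal{J}$. Given $k$, $B$ and $x$, form $A_x$ by keeping the classes of $B$ numbered $0,\ldots,k$ and $2i+1_{V_i}(x)$ for $i>k$, and merging all other classes into the class of $0$. Then $A_x\in[k,B]$, and for $i>k$ we have $m_i(A_x)\neq m_i(A_y)$ exactly when $i\in I_x\triangle I_y$. So $x\mapsto A_x$ is the desired reduction.
\end{proof}

For the first part of Proposition \ref{P:CS}, apply the lemma to a complete analytic equivalence relation \cite{LR}. For the second part, apply it to the shift relation of the free group $\mathbb{F}_2$ on $2^{\mathbb{F}_2}$. This is a $\sigma$-compact non-hyperfinite CBER, so it reduces to no hypersmooth relation \cite[Theorem 5.1]{DJK}.

\section{Selective limits of charges}\label{S:Limits}

In this section and the next, $\U$ is a selective ultrafilter, and $E$, $X$, $\Gamma$ are as in Section \ref{S:Thin}. Our first lemma is a version for charges of the subsequence splitting lemma, which goes back to Kadec and Pe\l czy\'nski \cite{KP}; compare also Rosenthal's lemma \cite{Rosenthal}. The charge $\rho$ is the hidden part of the limit, and the sets $T_n$ carry its visible part.

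\begin{lemma}[Splitting]\label{L:Split}
Let $(\lambda_n)$ be a bounded sequence of charges, let $\lambda:=\lim_{n\to\U}\lambda_n$, and let $\eta>0$. Then there are $N\in\N$, a charge $\rho\preceq\lambda_0+\cdots+\lambda_N$, and pairwise disjoint Borel sets $T_n$ such that
\[
\Big\|\lambda-\rho-\lim_{n\to\U}(\lambda_n\res T_n)\Big\|\leq5\eta.
\]
\end{lemma}
\begin{proof}
For $k\geq1$ put $\sigma_k:=k(\lambda_0+\cdots+\lambda_k)$. Let $\rho_k$ be the largest charge below both $\lambda$ and $\sigma_k$, which is given by
\[
\rho_k(Z)=\inf\{\lambda(Z\cap D)+\sigma_k(Z\setminus D)\colon D\text{ Borel}\}.
\]
The charges $\rho_k$ increase to a charge $\rho_\infty\leq\lambda$. Put $\tau:=\lambda-\rho_\infty$, and choose Borel sets $D_k$ with
\[
\lambda(D_k)+\sigma_k(X\setminus D_k)<\rho_k(X)+2^{-k}.
\]
Since $\rho_k(X)\leq\rho_k(D_k)+\sigma_k(X\setminus D_k)$ and $\rho_k(X)\leq\lambda(X)$, we get
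\begin{equation}\label{Eq:Dk}
\tau(D_k)\leq\lambda(D_k)-\rho_k(D_k)<2^{-k},\qquad
\lambda_j(X\setminus D_k)\leq\frac{\lambda(X)+1}{k}\quad\text{for }j\leq k.
\end{equation}

Fix $N$ with $\rho_\infty(X)-\rho_N(X)<\eta$, and let $\rho:=\rho_N$. Since $\rho\leq\sigma_N$, by (\ref{Eq:Dk}) we can fix $k$ with $2^{-k}<\eta$ and $\rho(X\setminus D_k)<\eta$. Put $W:=X\setminus D_k$. Then $\rho_\infty(W)<2\eta$. From the identity
\[
\lambda-\rho-\lambda\res W=\tau\res D_k+(\rho_\infty-\rho)\res D_k-\rho\res W
\]
we also get $\|\lambda-\rho-\lambda\res W\|\leq2\eta$.

It remains to approximate $\lambda\res W$. Put $V_m:=W\cap\bigcup_{k<i\leq m}D_i$. For every $m$,
\[
\lambda(V_m)\leq\rho_\infty(W)+\sum_{i>k}\tau(D_i)<3\eta.
\]
By selectivity there is $C\in\U$ with $\min C>k$ such that $\lambda_n(V_m)<3\eta$ for all $m<n$ in $C$. If $n\in C$ has immediate predecessor $m$ in $C$, let $T_n:=(W\cap D_n)\setminus V_m$. For all other $n$ let $T_n:=\emptyset$. In the first case $T_n\subseteq V_n\setminus V_m$, so the sets $T_n$ are pairwise disjoint subsets of $W$. For $n\in C\setminus\{\min C\}$ we have
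\[
\lambda_n(W\setminus T_n)\leq\lambda_n(X\setminus D_n)+3\eta,
\]
and $\lambda_n(X\setminus D_n)\to0$ by (\ref{Eq:Dk}). Hence $\|\lambda\res W-\lim_{n\to\U}(\lambda_n\res T_n)\|\leq3\eta$.
\end{proof}

The second lemma says that thin sets for the visible parts can be chosen independently and then glued together.

\begin{lemma}[Gluing]\label{L:Glue}
Let $(\lambda_n)$ be a bounded sequence of charges, and let $T_n$ be Borel sets with $\lambda_n(X\setminus T_n)=0$. Suppose that for some $p\in\N$, every point belongs to at most $p$ of the sets $T_n$. Then for every $r$,
\[
\df_r\Big(\lim_{n\to\U}\lambda_n\Big)\leq\lim_{n\to\U}\df_r(\lambda_n).
\]
\end{lemma}
\begin{proof}
Let $\lambda:=\lim_{n\to\U}\lambda_n$ and $\eta>0$. Every point belongs to at most $p|\Gamma_r|$ of the sets $\Gamma_rT_n$. So $\sum_n\lambda(\Gamma_rT_n)\leq p|\Gamma_r|\lambda(X)$, by finite additivity. Fix $k$ with $\sum_{n>k}\lambda(\Gamma_rT_n)<\eta$, and put $V_m:=\bigcup_{k<i\leq m}\Gamma_rT_i$. Then $\lambda(V_m)<\eta$ for all $m$. By selectivity there is $C\in\U$ with $\min C>k$ such that $\lambda_n(V_m)<\eta$ for all $m<n$ in $C$.

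Let $n\in C$ have immediate predecessor $m$ in $C$. Choose an $r$-thin set $Y_n$ with $\lambda_n(X\setminus Y_n)<\df_r(\lambda_n)+\eta$, and put $Y'_n:=(Y_n\cap T_n)\setminus V_m$. Since $\Gamma_rY_n'\subseteq V_n$, the sets $Y'_n$ are pairwise $r$-apart. So their union $Y$ is $r$-thin. For $n\in C\setminus\{\min C\}$ we have $\lambda_n(X\setminus Y)\leq\df_r(\lambda_n)+2\eta$. Now take the limit along $\U$, and let $\eta\to0$.
\end{proof}

\section{Tight martingales have no defect}\label{S:Martingales}

Fix $M\in\U$. In this section $s$ and $t$ range over $[M]^{<\N}$. Recall that $X\subseteq\N^{\N}$.

\begin{definition}\label{D:Martingale}
A {\bf tight $\U$-martingale} is a family $(\nu_s\colon s\in[M]^{<\N})$ of charges with $\nu_s(X)\leq1$ such that:
\begin{enumerate}
\item $\nu_s=\lim_{n\to\U}\nu_{s\cup\{n\}}$ for every $s$;
\item for every $A\in[M]^{\N}$ and $i\in\N$, there are $s\sqsubseteq A$ and $b\in\N$ such that
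\begin{equation}\label{Eq:Tight}
\nu_t(\{x\in X\colon x(i)>b\})=0\quad\text{for all }t\sqsupseteq s.
\end{equation}
\end{enumerate}
\end{definition}

The charges $\nu_s$ need not be countably additive, and all of them may vanish on every compact set. The goal of this section is the following result.

\begin{proposition}\label{P:Defect}
If $E$ is measure-hyperfinite and $(\nu_s)$ is a tight $\U$-martingale, then $\df_r(\nu_\emptyset)=0$ for every $r$.
\end{proposition}

Fix such $E$ and $(\nu_s)$. The letters $S,S',S_k$ denote nonempty finite subsets of $[M]^{<\N}$. Put $\nu_S:=\sum_{s\in S}\nu_s$. We write $S\lhd S'$ if every member of $S'$ has a proper initial segment in $S$. Measure-hyperfiniteness is used only through the next lemma.

\begin{lemma}\label{L:Chain}
Let $S_0\lhd S_1\lhd\cdots$, and let $(\lambda_k)$ be a bounded sequence of charges with $\lambda_k\preceq\nu_{S_k}$. Then for all $R\in\N$ and $\eta>0$, there is $k\geq1$ with $\df_R(\lambda_k)<\eta$.
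\end{lemma}
\begin{proof}
Fix $i$, and say that $s$ \emph{bounds $i$} if (\ref{Eq:Tight}) holds for some $b$. This property passes to end-extensions. There is a $k$ such that all members of $S_k$ bound $i$. Otherwise K\"onig's lemma gives $s_k\in S_k$, each a proper initial segment of the next, none of which bounds $i$, and their union contradicts Definition \ref{D:Martingale}(2). As $S_k$ is finite, it follows that there is $b_i\in\N$ with
\[
\lambda_k(\{x\in X\colon x(i)>b_i\})=0\quad\text{for all large }k.
\]

Let $Q:=\prod_i\{0,\ldots,b_i\}$ and $K:=Q\cap X$. Suppose that $V$ is a clopen subset of $X$ which misses $K$. Then $V$ is closed in $\N^{\N}$ and misses the compact set $Q$. So there is $j$ such that every $x\in V$ has $x(i)>b_i$ for some $i<j$. Hence $\lambda_k(V)=0$ for all large $k$.

Therefore the formula $m(V\cap K):=\lim_{k\to\U}\lambda_k(V)$, for clopen $V\subseteq X$, defines a finitely additive function on the clopen subsets of $K$. As $K$ is compact, it extends to a finite Borel measure $m$ on $K$. By Lemma \ref{L:Clopen} there is a clopen $R$-thin set $W$ with $m(K\setminus W)<\eta$. Then $\lambda_k(X\setminus W)<\eta$ for $\U$-almost all $k$.
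\end{proof}

Next we show that a large defect can be pushed further up the martingale. It is essential that the constant $\varepsilon$ is the same in the hypothesis and in the conclusion.

\begin{lemma}\label{L:Step}
Let $r\in\N$ and $0<\varepsilon<1$. If $\lambda\preceq\nu_S$ and $\df_r(\lambda)>\varepsilon\lambda(X)$, then there are $S'\rhd S$ and $\lambda'\preceq\nu_{S'}$ with $\df_r(\lambda')>\varepsilon\lambda'(X)$.
\end{lemma}
\begin{proof}
Fix $\eta>0$ with $\df_r(\lambda)>\varepsilon\lambda(X)+5\eta$.

\medskip
\noindent\emph{Step 1: splitting repeatedly.}
We define $S=S_0\lhd S_1\lhd\cdots$ and charges $\rho_k\preceq\nu_{S_k}$, starting from $\rho_0:=\lambda$. Suppose that $S_k$ and $\rho_k$ are given. Call $n$ \emph{admissible for $S_k$} if $n\in M$ and $n$ lies above all members of $S_k$. For such $n$ put $S_k^n:=\{s\cup\{n\}\colon s\in S_k\}$. By Lemma \ref{L:RN}, choose $f_k\geq0$ with finitely many values such that $\|\rho_k-f_k\nu_{S_k}\|<2^{-k-2}\eta$. Put $\lambda_{k,n}:=f_k\nu_{S_k^n}$ for admissible $n$, and $\lambda_{k,n}:=0$ otherwise. This sequence is bounded in $n$, and Definition \ref{D:Martingale}(1) gives
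\[
f_k\nu_{S_k}=\lim_{n\to\U}\lambda_{k,n}.
\]
By Lemma \ref{L:Split} there are $N$, a charge $\rho_{k+1}\preceq\sum_{n\leq N}\lambda_{k,n}$, and pairwise disjoint Borel sets $(T_{k,n})_{n\in\N}$ with
\[
\Big\|\rho_k-\rho_{k+1}-\lim_{n\to\U}(\lambda_{k,n}\res T_{k,n})\Big\|<2^{-k-1}\eta.
\]
Increasing $N$, we may assume that some $n\leq N$ is admissible. Let $S_{k+1}$ be the union of the sets $S_k^n$ over the admissible $n\leq N$. Then $S_k\lhd S_{k+1}$ and $\rho_{k+1}\preceq\nu_{S_{k+1}}$.

Summing the errors, for every $k\geq1$ we obtain
\begin{equation}\label{Eq:Unfold}
\Big\|\lambda-\rho_k-\lim_{n\to\U}\sum_{i<k}\lambda_{i,n}\res T_{i,n}\Big\|<\eta.
\end{equation}
In particular $\rho_k(X)\leq\lambda(X)+\eta$, so the sequence $(\rho_k)$ is bounded.

\medskip
\noindent\emph{Step 2: covering the hidden part.}
Fix $q\in\N$ with $\lambda(X)<q\eta$, and let $R:=(2q+1)r$. By Lemma \ref{L:Chain} we can fix $k\geq1$ and an $R$-thin set $W$ with $\rho_k(X\setminus W)<\eta$. The sets $W_j:=\Gamma_{jr}W$ increase with $j$, so there is $j<q$ with $\lambda(W_{j+1}\setminus W_j)<\eta$. Put $Z:=X\setminus W_{j+1}$.

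The set $W_j$ is $r$-thin by (\ref{Eq:Thicken}), and it is $r$-apart from $Z$. So $W_j\cup(Y\cap Z)$ is $r$-thin whenever $Y$ is. The complement of this set is $(W_{j+1}\setminus W_j)\cup(Z\setminus Y)$. Hence
\begin{equation}\label{Eq:Collar}
\df_r(\lambda)\leq\eta+\df_r(\lambda\res Z).
\end{equation}

\medskip
\noindent\emph{Step 3: choosing a visible part.}
Put
\[
\lambda'_n:=\sum_{i<k}\lambda_{i,n}\res(T_{i,n}\cap Z).
\]
Since $Z$ misses $W$, we have $\rho_k(Z)<\eta$. So (\ref{Eq:Unfold}) gives
\begin{equation}\label{Eq:Visible}
\Big\|\lambda\res Z-\lim_{n\to\U}\lambda'_n\Big\|\leq2\eta.
\end{equation}
The sequence $(\lambda'_n)$ is bounded, $\lambda'_n$ vanishes off $\bigcup_{i<k}T_{i,n}$, and every point belongs to at most $k$ of these unions. By (\ref{Eq:Collar}), (\ref{Eq:Visible}) and Lemma \ref{L:Glue},
\[
\lim_{n\to\U}\df_r(\lambda'_n)\;\geq\;\df_r(\lambda)-3\eta\;>\;\varepsilon\lambda(X)+2\eta\;\geq\;\varepsilon\lim_{n\to\U}\lambda'_n(X).
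\]
So we can choose $n$, admissible for each of $S_0,\ldots,S_{k-1}$, with $\df_r(\lambda'_n)>\varepsilon\lambda'_n(X)$. Then $\lambda':=\lambda'_n$ and $S':=\bigcup_{i<k}S_i^n$ are as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Defect}]
Suppose that $\df_r(\nu_\emptyset)>0$, and choose $0<\varepsilon<1$ with $\df_r(\nu_\emptyset)>\varepsilon\nu_\emptyset(X)$. Start from $S_0:=\{\emptyset\}$ and $\lambda_0:=\nu_\emptyset$, and apply Lemma \ref{L:Step} repeatedly. We get $S_0\lhd S_1\lhd\cdots$ and charges $\lambda_k\preceq\nu_{S_k}$ with $\df_r(\lambda_k)>\varepsilon\lambda_k(X)$. These charges are nonzero, so after scaling we may assume that $\lambda_k(X)=1$. Then $\df_r(\lambda_k)>\varepsilon$ for all $k$, contrary to Lemma \ref{L:Chain}.
\end{proof}

\section{$\I(\vec\mu)$ canonizes measure-hyperfinite CBERs to $E_0$}

Throughout this section $E$ is a measure-hyperfinite CBER on $X$, presented as in Section \ref{S:Thin}. Theorem \ref{T:Main} follows by a fusion argument from the next lemma, which treats one scale at a time.

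\begin{lemma}\label{L:Main}
Let $\vec\mu$ be a Borel family of measures on $X$. For all $L\in[\N]^{\N}$, $r\in\N$ and $\varepsilon>0$, there are $C\in[L]^{\N}$ and an $r$-thin set $Y$ such that $\mu_A(X\setminus Y)<\varepsilon$ for all $A\in[C]^{\N}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:Main}]
If the conclusion holds for $B$, then it holds for all infinite subsets of $B$. So it suffices to find a suitable $B$ in a given cube $[s,L]$.

We build cubes $[s_k,L_k]$ for $k\geq1$, starting from $[s_1,L_1]:=[s,L]$. Given $[s_k,L_k]$, apply Lemma \ref{L:Main} to $L_k$ and the family
\[
A\mapsto2^{-|s_k|}\sum_{u\subseteq s_k}\mu_{u\cup A},
\]
with $r=2k$ and $\varepsilon=2^{-k-|s_k|}$. We obtain $C_k\in[L_k]^{\N}$ and a $2k$-thin set $Y_k$ such that
\[
\mu_A(X\setminus Y_k)<2^{-k}\quad\text{for every infinite }A\subseteq s_k\cup C_k.
\]
Put $s_{k+1}:=s_k\cup\{\min C_k\}$ and $L_{k+1}:=C_k\setminus\{\min C_k\}$.

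Let $B:=\bigcup_ks_k$ and $Y:=\bigcup_j\bigcap_{k\geq j}Y_k$. Then $B\in[s,L]$, and $B\subseteq s_k\cup C_k$ for every $k$. By the Borel--Cantelli lemma, $\mu_A(Y)=1$ for every infinite $A\subseteq B$. By Lemma \ref{L:Liminf}, $E\res Y$ is hyperfinite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Main}]
Let $b_i(A)$ be the least $b$ with $\mu_A(\{x\colon x(i)>b\})<2^{-i-2}\varepsilon$, and put
\[
\mu'_A:=\mu_A\res\{x\in X\colon x(i)\leq b_i(A)\text{ for all }i\}.
\]
Then $\|\mu_A-\mu'_A\|<\varepsilon/2$, and $A\mapsto\mu'_A(Z)$ is Borel for every Borel $Z$; see \cite[17.25]{Kechris}. Choose $M\in[L]^{\N}$ such that $A\mapsto(b_i(A))_{i\in\N}$ is continuous on $[M]^{\N}$.

We may assume that some selective ultrafilter $\U$ contains $M$. Indeed, forcing with $([M]^{\N},\subseteq^*)$ adds such an ultrafilter and no new reals. It therefore adds no Borel sets or Borel measures, and it affects neither the hypotheses nor the conclusion of the lemma.

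For $s\in[M]^{<\N}$ and Borel $Z\subseteq X$, use Theorem \ref{T:Mathias} to define
\[
\nu_s(Z):=\lim_{A\to\U}\mu'_{s\cup A}(Z).
\]
Each $\nu_s$ is a charge with $\nu_s(X)\leq1$. We check that $(\nu_s)$ is a tight $\U$-martingale. For condition (1), fix $s$, $Z$ and $\eta>0$, and take $C\in\U$ with $|\mu'_{s\cup A}(Z)-\nu_s(Z)|<\eta$ for all $A\in[C]^{\N}$. Then $|\nu_{s\cup\{n\}}(Z)-\nu_s(Z)|\leq\eta$ for all $n\in C\cap M$. For condition (2), fix $A\in[M]^{\N}$ and $i$. By continuity there is $s\sqsubseteq A$ such that $b_i$ takes a constant value $b$ on the members of $[M]^{\N}$ which end-extend $s$. If $t\sqsupseteq s$, then $\mu'_{t\cup A'}(\{x\colon x(i)>b\})=0$ for every $A'\in[M]^{\N}$ lying above $t$. This gives (\ref{Eq:Tight}).

By Proposition \ref{P:Defect} there is an $r$-thin set $Y$ with $\nu_\emptyset(X\setminus Y)<\varepsilon/2$. So there is $C\in\U$ with $C\subseteq M$ such that $\mu'_A(X\setminus Y)<\varepsilon/2$ for all $A\in[C]^{\N}$. For these $A$ we have $\mu_A(X\setminus Y)<\varepsilon$.
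\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Main}]
Suppose that $E$ is measure-hyperfinite and that $Z$ is $\I(\vec\mu)$-positive. Take a cube $[s,L]$ on which $\mu_A(Z)>0$. Take $B\in[s,L]$ and $Y$ as in Theorem \ref{T:Main}. Then $\mu_A(Z\cap Y)>0$ for all $A\in[s,B\setminus s]$. So $Z\cap Y$ is a positive set on which $E$ is hyperfinite.

For the converse, let $E$ be any CBER which all the ideals $\I(\vec\mu)$ canonize to $E_0$, and let $\mu$ be a Borel probability measure. Using the constant family with value $\mu$, we see that every Borel set of positive measure has a Borel subset of positive measure on which $E$ is hyperfinite. The Borel sets on which $E$ is hyperfinite are closed under countable unions \cite[Proposition 1.3]{JKL}. So one of them is $\mu$-conull.
\end{proof}

\section{A cube of smooth measures need not be hyperfinite}

We close with the example promised in the introduction.

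\begin{proof}[Proof of Proposition \ref{P:Example}]
Let $E$ be induced by the shift action of $\mathbb{F}_2$ on $X:=2^{\mathbb{F}_2\times\N}$, and let $\beta$ be the uniform product measure. This action is measure-preserving, ergodic and almost everywhere free. As $\mathbb{F}_2$ is not amenable, $E$ is not hyperfinite on any Borel set of positive $\beta$-measure; see \cite{JKL}.

Let $e$ be the identity of $\mathbb{F}_2$. Let $\mu_A$ be the product measure under which $x(e,n)=1$ for all $n\in A$, while all other coordinates are uniform. For $\mu_A$-almost every $x$, the identity is the only $g\in\mathbb{F}_2$ with $x(g,n)=1$ for all $n\in A$. The set of such $x$ meets each orbit at most once, so $E$ is equality on it.

Now let $Z$ be $\I(\vec\mu)$-positive. Fix a cube $[s,M]$ on which $\mu_A(Z)>0$, and write $M=\{n_0<n_1<\cdots\}$. Choose $A$ at random by starting from $s$ and adding each $n_k$ independently with probability $1/(k+2)$. Almost surely $A$ is infinite, and so it belongs to $[s,M]$. The average $\beta'$ of the measures $\mu_A$ therefore satisfies $\beta'(Z)>0$.

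The measure $\beta'$ is again a product measure. It fixes the finitely many coordinates $(e,n)$ with $n\in s$, it gives the event $x(e,n_k)=1$ probability $\frac12+\frac1{2k+4}$, and it is uniform on the other coordinates. Since $\sum_k(2k+4)^{-2}<\infty$, Kakutani's theorem \cite{Kakutani} gives $\beta'\ll\beta$. Thus $\beta(Z)>0$, and $E\res Z$ is not hyperfinite.
\end{proof}

\end{document}
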